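\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
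\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\ur}{{\rm ur}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[The main conjecture via level raising]{The Iwasawa main conjecture at non-ordinary primes via level raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main conjectures of Kato and of Lei--Loeffler--Zerbes for newforms of weight $2$ and square-free level at good non-ordinary primes $p>2$. Earlier proofs pass from an Eisenstein congruence divisibility on ${\rm GU}(3,1)$ to the cyclotomic line by means of a two-variable theory of Beilinson--Flach classes. We start from the same divisibility but dispense with that theory. We show that the main conjecture depends only on the residual representation, and then check it at the trivial character for one level-raised form.
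\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix an odd prime $p$ and a newform $f\in S_2(\Gamma_0(N))$, $p\nmid N$, with coefficients in the ring of integers $\cO$ of a finite extension $L/\Q_p$. Suppose that $a_p(f)$ is not a unit. Write $V_f$ for the Galois representation of $f$, normalized to have cyclotomic determinant, and $T_f\subset V_f$ for a stable lattice. Put $\Lambda=\cO[[\Gamma]]$, where $\Gamma=\Gal(\Q_\infty/\Q)$ and $\Q_\infty$ is the cyclotomic $\Z_p$-extension. Let $\bT_f=T_f\otimes_\cO\Lambda$, with $G_\Q$ acting on $\Lambda$ by the inverse of the tautological character. For a finite set $S$ of primes containing those dividing $Np$, the modules
\[
\bH^1(f)=H^1(G_S,\bT_f),\qquad \bH^2(f)=\Sha^2(G_S,\bT_f)
\]
do not depend on $S$. The first contains Kato's zeta element $\bz_f$, normalized as in \S\ref{sec:Kato}.

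\begin{conj}[Kato {\cite[Conj.~12.10]{Kato}}, over $\Q_\infty$]\label{conj:Kato}
We have
\[
\Char_\Lambda(\bH^1(f)/\Lambda\bz_f)=\Char_\Lambda\bH^2(f).
\]
\end{conj}

For $\bullet\in\{\sharp,\flat\}$, let $\Col^\bullet:H^1(\Q_p,\bT_f)\to\Lambda$ be the Coleman map of Lei--Loeffler--Zerbes \cite{LLZ1}, and put $L_p^\bullet(f)=\Col^\bullet(\res_p\bz_f)$. The signed Selmer group $\Sel^\bullet(f)\subset H^1(\Q,\bT_f^\vee(1))$ consists of the classes which are trivial away from $p$ and orthogonal to $\ker\Col^\bullet$ at $p$. Our purpose is to give a simpler proof of the following result.

\begin{ThmA}
Suppose that $N$ is square-free. Then Conjecture~\ref{conj:Kato} holds. For each $\bullet\in\{\sharp,\flat\}$ with $L_p^\bullet(f)\neq0$, the module $\Sel^\bullet(f)^\vee$ is $\Lambda$-torsion and
\[
\Char_\Lambda(\Sel^\bullet(f)^\vee)=(L_p^\bullet(f))\quad\text{in }\Lambda.
\]
\end{ThmA}

\begin{rem}
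This is Theorem~A of Castella--\c{C}iperiani--Skinner--Sprung \cite{CCSS}, with the same hypotheses. In particular $p=3$, $a_p(f)\neq0$, and arbitrary Hecke fields are allowed. No result of \cite{CCSS} is used below. We do not reprove the two-variable main conjecture of that paper.
\end{rem}

\subsection{Outline of the proof}

By Kato's work, the two sides of Conjecture~\ref{conj:Kato} differ by a factor $U_f\in\Lambda$, and we must show that $U_f$ is a unit. Let $\bar\rho$ be the residual representation of $f$. By a \emph{lift} we mean a newform of weight $2$, trivial character, and square-free level prime to $p$, whose residual representation is $\bar\rho$. Theorem~A is the combination of two statements.

\begin{ThmB}
If $U_g$ is a unit for one lift $g$, then it is a unit for every lift.
\end{ThmB}

\begin{ThmC}
There is a lift $g$ such that $U_g$ is a unit.
\end{ThmC}

To prove Theorem~B, we specialize $\Lambda$ to a totally ramified extension of $\cO$ of large degree $e$. A congruence modulo the uniformizer of $\cO$ then becomes a congruence of depth $e$, while the local terms at bad primes stay bounded. Up to these local terms, the valuation of $U_g$ is the divisibility index of a single Kolyvagin class, so the congruence detects it. No hypothesis on cyclotomic $\mu$-invariants is needed.

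To prove Theorem~C, we raise the level until a residual Selmer group over an imaginary quadratic field $K$ vanishes. By the ${\rm GU}(3,1)$ divisibility, the anticyclotomic $p$-adic $L$-function is then a unit, and so a Heegner point is nonzero modulo $p$. Reducing this point at an inert prime produces a lift $g$ with unit toric period. Gross's formula now shows that Tamagawa factors account for the whole valuation of $L(g/K,1)$, which leaves no room for $U_g$.

\subsection{Relation to earlier work}

The proofs in \cite{CCSS}, in Burungale--Skinner--Tian--Wan \cite{BSTW} (for $a_p=0$), and in Castella--Liu--Wan \cite{CLW2} (which also treats higher weights) follow a strategy of Wan. They take as given Kato's divisibility and the ${\rm GU}(3,1)$ divisibility, now published in \cite{CLW}, and so do we. These two divisibilities concern different Selmer groups, and the task is to connect them. The cited papers do so with Beilinson--Flach classes in Coleman families, their signed decomposition, two explicit reciprocity laws, two-variable Coleman and logarithm maps, and the integral structure of a residually reducible CM Hida family.

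None of this is needed here, and signs occur only in the final reformulation. From \cite{CLW} we use only that a trivial Selmer group forces an anticyclotomic $p$-adic $L$-function to have no zeros. Our other main inputs are the theorems of Brooks and Burungale on that function, Nekov\'a\v{r}'s parity theorem, Gross's formula, and the classical geometry of Shimura curves.

Several ideas are borrowed. The transfer of main conjectures along congruences goes back to Greenberg--Vatsal \cite{GV}. For zeta elements it appears in \cite{KLP,Nak} under a hypothesis $\mu=0$, and in \cite{FW,Fou} by way of universal deformation rings. Our proof of Theorem~B adapts instead the arguments of Mazur--Rubin \cite[\S\S4.1, 5.2, 5.3]{MR}; compare \cite{BCGS}. The passage from a Selmer group to a Heegner point follows \cite{Sk2,JSW}. Level raising and the Jochnowitz congruence are used as by Bertolini--Darmon \cite{BD}, Gross--Parson \cite{GP}, and W.~Zhang \cite{Zh}. Zhang deduces the indivisibility of Heegner points from the cyclotomic main conjecture, and we run that implication backwards. Proposition~\ref{prop:chain} is a variant of arguments of Ribet--Takahashi \cite{RT} and Helm \cite{Helm}.

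\medskip
\emph{Notations.} We fix an isomorphism $\C\simeq\C_p$ and enlarge $L$ whenever convenient. Let $\varpi$ be a uniformizer of $\cO$, let $\F=\cO/\varpi$, and normalize the valuation $v$ by $v(\varpi)=1$. Put $\bar T=T_f/\varpi$ and $A_g=V_g/T_g$. We write $\Fr_\ell$ for an arithmetic Frobenius, $\sigma_a\in\Gamma$ for the image of $a\in\Z_p^\times$, and $G_S$ for the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$.

\section{Preliminaries}

\subsection{The residual representation}

By \cite[Thm.~2.6]{Edi}, the restriction $\bar\rho|_{I_p}$ is the sum of the two fundamental characters of level $2$. Thus $\bar\rho|_{G_{\Q_p}}$ is absolutely irreducible, $\bar T^{I_p}=0$, and $-1\in\bar\rho(I_p)$. It follows that every lift $g$ is non-ordinary, and that $T_g$ is unique up to scaling.

Let $N_0$ be the product of the primes $\ell\neq p$ at which $\bar\rho$ ramifies. By \cite[Thm.~1.1]{Rib} there is a lift of level $N_0$. Hence $N_0>1$, and we fix a prime $q\mid N_0$. We also fix an imaginary quadratic field $K$ of prime discriminant $-d$, with $d\nmid 6Np$, such that
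\[
\text{$q$ is inert in $K$, and all other primes dividing $2pN_0$ split in $K$.}
\]
Let $\chi$ be its quadratic character. For a $G_\Q$-module $Y$, put $Y^+=Y$ and $Y^-=Y\otimes\chi$.

A prime $\ell\nmid 2pdN_0$ will be called a \emph{raising prime} if $\Fr_\ell$ is conjugate to complex conjugation in $\Gal(K(\bar T)/\Q)$. Such a prime is inert in $K$, it satisfies $\ell\equiv-1\pmod p$, and $\bar T^\pm\simeq\F\oplus\F(1)$ as $G_{\Q_\ell}$-modules. The letter $D$ will denote a product of distinct raising primes.

\begin{lem}\label{lem:Cheb}
Let $F$ be the field cut out by $\chi$, $\bar T$, $\mu_{p^k}$, and finitely many deformations of $\bar T$ to finite local rings. Let $Y=\bar T^\pm$, and let $\sigma\in\Gal(F/\Q)$ satisfy $(\sigma-1)Y\neq Y$. Given nonzero classes $c_1,c_2,c_3\in H^1(\Q,Y)$, there are infinitely many primes $\ell$ with $\Fr_\ell$ conjugate to $\sigma$ and $\res_\ell c_i\neq0$ for all $i$.
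\end{lem}

\begin{proof}
Take $t\in I_p$ with $\bar\rho(t)=-1$. For large $j$, the element $t^{p^j}$ acts by $-1$ on $Y$ and on the given deformations, and trivially on $K$ and $\mu_{p^k}$. So it is central in $\Gal(F/\Q)$.

Represent $(c_1,c_2,c_3)$ by a cocycle $c:G_\Q\to Y^3$, and let $B=c(G_F)$, a $G_\Q$-stable subgroup. The central element shows that $H^1(F/\Q,Y^3/B)=0$, so we may choose $c$ with values in $B$. Each projection of $B$ to $Y$ is then nonzero, and hence spans $Y$ over $\F$. The three maps $B\to Y/(\sigma-1)Y$ therefore have proper kernels. As $p\geq3$, these kernels do not cover $B$. Since $c$ maps the coset $\sigma G_F$ onto $B$, some element of this coset has all three coordinates outside $(\sigma-1)Y$. Now apply Chebotarev's theorem.
\end{proof}

\subsection{Kato's divisibility}\label{sec:Kato}

In this subsection $g$ is either a lift, or the twist by $\chi$ of a lift of level prime to $d$. Let $M$ be its level. We take $T_g$ to be the $g$-eigenlattice in $H^1_{\text{\'et}}(X_0(M)_{\overline\Q},\cO(1))$. Let $\gamma_g^\pm$ generate the two eigenlines of complex conjugation on $H^1(X_0(M)(\C),\cO)[g]$, and define periods by
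\[
\omega_g:=2\pi i\,g(z)\,dz=\Omega_g^+\gamma_g^++\Omega_g^-\gamma_g^-.
\]
The class $\bz_g$ is obtained from Kato's $\bz^{(p)}_{\gamma}$, for $\gamma=\gamma_g^+$, by twisting by $\Z_p(1)$ and corestricting to $\Q_\infty$.

\begin{thm}[Kato]\label{thm:Kato}
The module $\bH^1(g)$ is free of rank one, $\bH^2(g)$ is torsion, and $\bz_g$ is a nonzero element of $\bH^1(g)$. There is $U_g\in\Lambda$ such that
\[
\Char_\Lambda(\bH^1(g)/\Lambda\bz_g)=U_g\cdot\Char_\Lambda\bH^2(g).
\]
Up to a unit, the image $z_g\in H^1(\Q,T_g)$ of $\bz_g$ satisfies
\[
\exp^*(\res_pz_g)=\frac{1-a_p(g)+p}{p}\cdot\frac{L(g,1)}{\Omega_g^+}\cdot\omega_g.
\]
\end{thm}

\begin{proof}
See \cite[Thms.~12.4, 12.5]{Kato}. As noted in \cite[\S2.5]{Sk1}, the integral statements need only residual irreducibility and an element $\tau\in G_{\Q(\mu_{p^\infty})}$ with $T_g/(\tau-1)T_g\simeq\cO$. Any $\tau\in I_q$ with $\bar\rho(\tau)\neq1$ will do.
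\end{proof}

Put $P_\ell(x)=1-a_\ell(g)\ell^{-1}x+\ell^{-1}x^2$, omitting the last term if $\ell\mid M$. For $S$ containing the primes dividing $Mp$, set
\[
\bz_g^S=\prod_{\ell\in S\smallsetminus\{p\}}P_\ell(\sigma_\ell^{-1})\cdot\bz_g.
\]

\begin{lem}\label{lem:spec}
Let $R$ be the ring of integers of a finite extension of $L$, let $\psi:\Lambda\to R$ be a continuous $\cO$-algebra map, and put $W=\bT_g\otimes_\psi R$. Suppose that the image $z\in H^1(G_S,W)$ of $\bz^S_g$ is nonzero. Then $H^1(G_S,W)\simeq R$, and
\[
\len\frac{H^1(G_S,W)}{Rz}=\len\frac{R}{\psi(U_g)}+\len\Sha^2(G_S,W)+\sum_{\ell\in S}\len H^2(\Q_\ell,W).
\]
\end{lem}

\begin{proof}
Since $H^0(\Q,\bar T^\pm)=0$, the group $H^2(G_S,-)$ surjects onto the sum of the local $H^2$'s, both for $\bT_g$ and for $W$. By local duality, $H^2(\Q_\ell,\bT_g)=\bT_g(-1)_{G_{\Q_\ell}}$. This vanishes for $\ell=p$, and has characteristic ideal $(P_\ell(\sigma_\ell^{-1}))$ otherwise. Hence
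\[
\Char_\Lambda(\bH^1(g)/\Lambda\bz^S_g)=U_g\cdot\Char_\Lambda H^2(G_S,\bT_g).
\]

The residual cohomology lies in degrees $1$ and $2$ and has Euler characteristic $-1$. So ${\rm R}\Gamma(G_S,\bT_g)$ is represented, compatibly with base change, by a complex $\Lambda^{a+1}\to\Lambda^a$. The signed maximal minors of its matrix form an element $\mathbf b$ of the kernel. For such a complex over a discrete valuation ring, with $\mathbf b\neq0$, the Smith normal form shows that $H^1$ is free of rank one and that $H^1/\langle\mathbf b\rangle$ and $H^2$ have the same length. Applying this at the height one primes of $\Lambda$ gives $\bz_g^S\in\Lambda^\times U_g\mathbf b$. Applying it over $R$ then gives the result.
\end{proof}

If $\ell\,\|\,M$, a generator of the pro-$p$ tame inertia at $\ell$ acts on $T_g$ by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ in a suitable basis, with $x\neq0$. Put $t_\ell(g)=v(x)$.

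\begin{lem}\label{lem:lower}
If $L(g,1)\neq0$, then
\[
v\bigl(L(g,1)/\Omega_g^+\bigr)\geq v(U_g(\mathbf 1))+\sum_{\ell\|M,\ a_\ell(g)=1}t_\ell(g),
\]
where $\mathbf 1$ is the trivial character of $\Gamma$.
\end{lem}

\begin{proof}
The logarithm maps the formal group of $J_0(M)_{/\Z_p}$ onto $p\cdot{\rm Lie}$, and the local Tate pairing is integral. So $p\exp^*$ takes values in integral differentials. Looking at the first Fourier coefficient, we get $\exp^*H^1(\Q_p,T_g)\subset p^{-1}\cO\omega_g$. Let $S$ be the set of primes dividing $Mp$. As $1-a_p(g)+p$ is a unit, Theorem~\ref{thm:Kato} bounds the left side of Lemma~\ref{lem:spec}, for $\psi=\mathbf 1$, from above by
\[
v(L(g,1)/\Omega_g^+)+\sum_{\ell\|M}v(\ell-a_\ell(g)).
\]

For $\ell\,\|\,M$, the module $A_g^{I_\ell}$ is an extension of $\cO/\varpi^{t_\ell(g)}$, on which $\Fr_\ell$ acts by $a_\ell(g)=\pm1$, by $L/\cO$, on which it acts by $\ell a_\ell(g)$. Hence $H^2(\Q_\ell,T_g)$, which is dual to $H^0(\Q_\ell,A_g)$, has length $v(\ell-1)+t_\ell(g)$ if $a_\ell(g)=1$, and length $v(\ell+1)$ otherwise. Insert this in Lemma~\ref{lem:spec}.
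\end{proof}

\subsection{Quaternionic Hecke modules}

Let $M$ be square-free and prime to $p$, and let $\Delta\mid M$. Take an Eichler order of level $M/\Delta$ in the quaternion algebra of discriminant $\Delta$. We define a Hecke module $\cM(M,\Delta)$ with a pairing as follows.
\begin{itemize}
\item If the algebra is indefinite, $\cM(M,\Delta)=T_pJ\otimes\cO$ with the Weil pairing, where $J$ is the Jacobian of the Shimura curve.
\item If it is definite, $\cM(M,\Delta)=\cO[\cS]$, where $\cS$ is the class set. The pairing is $\langle s,s'\rangle=w_s\delta_{s,s'}$, where $w_s$ is half the number of units in the order attached to $s$.
\end{itemize}
We twist the pairings by the Atkin--Lehner involution $w_M$, so that all Hecke operators are self-adjoint. On newforms of level $M$ this changes only a sign.

\begin{lem}\label{lem:perfect}
The pairing on $\cM(M,\Delta)$ is perfect after localization at a maximal ideal attached to $\bar\rho$.
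\end{lem}

\begin{proof}
Since $w_s\mid12$, only the definite case with $p=3$ needs an argument. The pairing identifies $\cO[\cS]$ with the functions $\phi:\cS\to\cO$ such that $w_s\mid\phi(s)$. Let $r\equiv2\pmod3$ be a prime not dividing $M$. A unit of order $3$ at $s$ permutes the $r+1$ neighbours of $s$ without fixed points. So $T_r$ carries every function into this submodule. We may choose $r$ with ${\rm tr}\,\bar\rho(\Fr_r)\neq0$, because $\bar\rho(I_3)$ contains an element with eigenvalues $\zeta_8$ and $\zeta_8^3$. Then $T_r$ is invertible on the localization.
\end{proof}

The next lemma is standard (cf.\ \cite[\S1]{Tay}). We include the proof to cover $p=3$ and the choice of sign.

\begin{lem}\label{lem:raise}
Let $h$ be a lift of level $N_0D$, let $\ell\nmid D$ be a raising prime, and let $\epsilon=\pm1$. There is a lift $h'$ of level $N_0D\ell$ with $a_\ell(h')=\epsilon$ and $a_r(h')=a_r(h)$ for all $r\mid D$.
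\end{lem}

\begin{proof}
Choose $\Delta\in\{D,qD\}$ with an odd number of prime factors. Localize $\cM(N_0D,\Delta)$ and $\cM(N_0D\ell,\Delta)^{w_\ell=-\epsilon}$ at the maximal ideal of $h$ in the Hecke algebra away from $N_0\ell$. Call the results $\cM\neq0$ and $\cM'$. By Lemma~\ref{lem:perfect}, they are self-dual modules of functions on class sets.

Let $\alpha,\beta$ be the degeneracy maps, and put $j=\alpha^*-\epsilon\beta^*:\cM\to\cM'$. A function modulo $\varpi$ killed by $j$ is invariant under ${\rm SL}_2(\Q_\ell)$, hence constant by strong approximation, hence zero as $\bar\rho$ is irreducible. If $\cM'$ contained no $\ell$-new form, $j$ would therefore be an isomorphism, and so would its adjoint $j^t$. But $j^tj=2(\ell+1-\epsilon T_\ell)$ is not invertible. So $\cM'$ contains an $\ell$-new eigenform. It is also new at the primes dividing $\Delta$, and at those dividing $N_0$ because $\bar\rho$ ramifies there.
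\end{proof}

\begin{prop}\label{prop:chain}
Let $g$ be a lift of level $M=N_0D$, where $\Delta=qD$ has an odd number of prime factors. Let $\mm$ be the maximal ideal of $g$ in the full Hecke algebra of level $M$. Then $\cM(M,\Delta)_\mm$ is a cyclic Hecke module. If $\phi$ generates its $g$-eigenlattice, then
\[
v\left(\frac{8\pi^2(g,g)}{\Omega_g^+\Omega_g^-\langle\phi,\phi\rangle}\right)\leq\sum_{r\mid\Delta}t_r(g),
\qquad\text{where }(g,g)=\int_{X_0(M)(\C)}|g|^2\,dx\,dy.
\]
\end{prop}

\begin{proof}
Write $\Delta=r_1\cdots r_s$ with $r_1=q$, and put $\cM_i=\cM(M,r_1\cdots r_i)_\mm$ for $0\leq i\leq s$. Consider adjacent indices $i$ and $j$ with $i$ even, and put $r=r_{\max(i,j)}$. The $i$-th Jacobian is semistable at $r$. Let $\cX$ be the character group of the toric part of its reduction, tensored with $\cO$ and localized at $\mm$, and let $\cX^*$ be its $\cO$-dual. We use two standard facts.
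\begin{enumerate}
\item[(a)] There is a surjection $\cM_i\to\cX$, dual to an inclusion $\cX^*(1)\subset\cM_i$. If $\tau$ generates the pro-$p$ tame inertia at $r$, then $\tau-1$ is the composite $\cM_i\to\cX\to\cX^*\to\cM_i$, whose middle arrow is the monodromy pairing \cite[Exp.~IX]{SGA}.
\item[(b)] If $j=i+1$, then $\cX=\cM_j$ (Deligne--Rapoport, Buzzard). If $j=i-1$, then the reduction is purely toric and $\cX$ is a saturated submodule of $\cM_j$ (\v{C}erednik--Drinfeld). These identifications respect Hecke operators and pairings, and $G_{\Q_r}$ acts on $\cX$ by the unramified character $\Fr_r\mapsto a_r(g)$. See \cite[\S\S3--4]{Rib}, \cite{Buz}, and \cite[\S5]{BD}.
\end{enumerate}

We prove by induction that $\cM_i/\mm\cM_i\simeq\bar T$ for even $i$ and that $\cM_j$ is cyclic for odd $j$. The case $i=0$ is \cite[Thm.~5.2]{Rib}. For $j=i+1$, the space $\cM_j/\mm\cM_j$ is a quotient of $\bar T$ on which $G_{\Q_r}$ acts by scalars. Since $G_{\Q_r}$ does not act on $\bar T$ by scalars, $\cM_j$ is cyclic.

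For $i=j+1$, the module $\cX^*$ is a quotient of $\cM_j^*\simeq\cM_j$, so it is cyclic. Moreover $r$ is a raising prime, and the sequence
\[
0\to\cX^*(1)\to\cM_i\to\cX\to0
\]
is exact. So the eigenvalue $-a_r(g)$ of $\Fr_r$ occurs at most once in $\cM_i/\mm\cM_i$. Every Jordan--H\"older factor of this module is $\bar T$, in which that eigenvalue occurs. This completes the induction.

For even $i$, let $\eta_i=v\langle e_1,e_2\rangle$, where $e_1,e_2$ is a basis of $\cM_i[g]\simeq T_g$. For odd $j$, let $\eta_j=v\langle\phi_j,\phi_j\rangle$, where $\phi_j$ generates $\cM_j[g]$. For adjacent $i,j$ we have $\cX[g]=\cO\phi_j$, and we may take $e_1$ to generate $\cX^*[g]$. Say $e_2$ maps to $a\phi_j$ in $\cX$, and $\phi_j$ maps to $be_1$ in $\cX^*$. By (a), up to signs,
\[
(\tau-1)e_2=ab\,e_1,\qquad\langle e_1,e_2\rangle=a\,e_1(\phi_j),\qquad\langle\phi_j,\phi_j\rangle=b\,e_1(\phi_j).
\]
Thus $|\eta_i-\eta_j|=|v(a)-v(b)|\leq v(ab)=t_r(g)$. Summing gives $\eta_0-\eta_s\leq\sum_{r\mid\Delta}t_r(g)$. Finally, computing $\int\omega_g\wedge\overline{\omega}_g$ in two ways gives $\eta_0=v(8\pi^2(g,g)/\Omega_g^+\Omega_g^-)$.
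\end{proof}

\section{Cyclotomic Iwasawa theory}

This section proves Theorem~B. Fix lifts $g_1,g_2$, and let $S$ consist of $p$ and the primes dividing their levels.

\subsection{Congruent Euler systems}

\begin{prop}\label{prop:ES}
There are Euler systems $\mathbf c^{(i)}$ for $T_{g_i}$, $i=1,2$, whose reductions correspond under an isomorphism $T_{g_1}/\varpi\simeq T_{g_2}/\varpi$, and whose classes over $\Q_\infty$ lie in $\Lambda^\times\bz_{g_i}^S$.
\end{prop}

\begin{proof}
Put $M=\prod_{\ell\in S\smallsetminus\{p\}}\ell^2$ and $H=H^1_{\text{\'et}}(Y_1(M)_{\overline\Q},\cO(1))$. The two forms $\sum_{(n,M)=1}a_n(g_i)e^{2\pi\sqrt{-1}nz}$ are eigenforms for the full Hecke algebra of level $M$, and they define the same maximal ideal $\mm$. Since $p\nmid2M$ and $\bar\rho$ is irreducible, $H/\mm H$ has dimension $2$ \cite[Thm.~2.1]{Wil}. The largest quotient of $H$ on which the Hecke algebra acts through the $i$-th form therefore has two generators and rank $2$, so it is a lattice in $V_{g_i}$. We obtain surjections $\pi_i:H\to T_{g_i}$, both of which reduce to $H\to H/\mm H$.

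Choose $c>1$ prime to $6$, with $c\equiv1\pmod M$ and $c\equiv-1\pmod p$. For $\xi\in{\rm SL}_2(\Z)$, Kato \cite[\S8.9, Prop.~8.10]{Kato} constructs an Euler system of classes
\[
{}_{c,c}z^{(p)}_{1,M,m}(2,1,1,\xi,{\rm prime}(mM))\in H^1(\Q(\mu_m),H),\qquad p\mid m,\quad(m,cM)=1.
\]
Let $\mathbf c^{(i)}$ be its image under $\pi_i$. The two reductions agree by construction.

For an even character $\eta$ modulo $m$, the $\eta$-twisted trace of the dual exponential of this class has plus period
\[
(c^2-c\,\eta(c)^{-1})^2\cdot\sum_{(n,mM)=1}\eta(n)T'(n)n^{-s}\Big|_{s=1}\cdot\delta(\xi)^+,
\]
by \cite[Lem.~5.4, Thms.~5.6, 9.6]{Kato}. Here $T'(n)$ is the dual Hecke operator, and $\delta(\xi)\in H^1(Y_1(M)(\C),\Z)$ is the Manin symbol of $\xi$. The map $\pi_i$ is a linear combination of degeneracy maps followed by projection to $g_i$, so it is compatible with dual exponentials and periods. Write $\pi_i(\delta(\xi)^+)=u_i\gamma_{g_i}^+$. The class $\bz_{g_i}$ is characterized by its dual exponentials at the finite order characters of $\Gamma$ \cite[Thm.~12.5(1)]{Kato}. Comparing the formulas shows that the class of $\mathbf c^{(i)}$ over $\Q_\infty$ is
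\[
(c^2-c\sigma_c)^2\,u_i\,\bz_{g_i}^S.
\]
The first factor is a unit of $\Lambda$ by the choice of $c$. Manin symbols generate $H^1(Y_1(M)(\C),\Z)$, so we may choose $\xi$ with $\delta(\xi)^+$ nonzero modulo $\mm$. Then $u_1$ and $u_2$ are both units.
\end{proof}

\subsection{Invariance under congruences}

\begin{proof}[Proof of Theorem~B]
Assume that $U_{g_1}$ is a unit. We show that $U_{g_2}$ is one.

\smallskip
\emph{Step 1: specialization.} The module $Q=\bigoplus_{\ell\in S}H^2(\Q_\ell,\bT_{g_i}/\varpi)$ is finite and does not depend on $i$. Fix $e>\len Q$ and put $R=\cO[\varpi^{1/e}]$. Let $\gamma$ generate $\Gamma$, and define $\psi:\Lambda\to R$ by $\gamma\mapsto1+\lambda$, where $\lambda$ is a uniformizer of $R$. Put $W^{(i)}=\bT_{g_i}\otimes_\psi R$. By avoiding countably many $\lambda$, we may assume that:
\begin{itemize}
\item the image $z^{(i)}\in H^1(G_S,W^{(i)})$ of $\bz_{g_i}^S$ is nonzero;
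\item $\psi(\sigma_\ell)$ is transcendental over $\Q$ for every prime $\ell\neq p$.
\end{itemize}
For $\ell\neq p$, the second condition implies that $H^0(\Q_\ell,W^{(i)})=0$, that $H^1(\Q_\ell,W^{(i)})$ is finite, and that no eigenvalue of $\Fr_\ell$ is a root of unity.

Since $R/\lambda^e=\Lambda/(\varpi,(\gamma-1)^e)$, the reduction of $\bigoplus_{\ell\in S}H^2(\Q_\ell,W^{(i)})$ modulo $\lambda^e$ is $Q$. As $\len Q<e$, this sum is itself isomorphic to $Q$. Lemma~\ref{lem:spec} gives
\begin{equation}\label{eq:m}
m_i:=\len\frac{H^1(G_S,W^{(i)})}{Rz^{(i)}}-\len\Sha^2(G_S,W^{(i)})=\len\frac{R}{\psi(U_{g_i})}+\len Q.
\end{equation}
In particular $m_1=\len Q<e$, and it suffices to prove that $m_2=m_1$.

\smallskip
\emph{Step 2: Kolyvagin classes.} We drop the index $i$ from statements that apply to both forms. Fix $k\geq e$ with $k>2\len(H^1(G_S,W)/Rz)$ for both forms. Put $R_k=R/\lambda^k$ and $W_j=W/\lambda^j$, and let $W_j^*$ be the Cartier dual. For an element $x$ of an $R_k$-module, set
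\[
\ind x=k-\len(Rx).
\]

Take $\tau\in I_q$ with $\bar\rho(\tau)\neq1$, so that $W/(\tau-1)W\simeq R$. Let $\mathcal P$ be the set of primes $\ell\notin S$, $\ell\nmid cd$, whose Frobenius is conjugate to $\tau$ on the field cut out by $\chi$, $\mu_{p^k}$, $W_k^{(1)}$ and $W_k^{(2)}$. For $\ell\in\mathcal P$ we have
\[
H^1(\Q_\ell,W_k)=H^1_{\ur}\oplus H^1_{\rm tr}.
\]
The unramified and transverse summands are free of rank one over $R_k$, and their annihilators are the corresponding summands for $W_k^*$ \cite[\S\S1.2--1.3]{MR}.

For $n$ a square-free product of primes of $\mathcal P$, let $H(n)\subset H^1(\Q,W_k)$ consist of the classes which come from $H^1(\Q_\ell,W)$ at $\ell\in S$, are transverse at $\ell\mid n$, and are unramified elsewhere. Let $H^*(n)\subset H^1(\Q,W_k^*)$ be the dual Selmer group, and let $\nu(n)$ be its length. Global duality gives $\nu(1)=\len\Sha^2(G_S,W)$.

For $j\leq k$, the modules $H(n)[\lambda^j]$ and $H^*(n)[\lambda^j]$ are the analogous Selmer groups of $W_j$ and $W_j^*$. This holds because $H^0(\Q,\bar T)=0$ and the local conditions are cartesian \cite[\S\S3.5, 3.7]{MR}. By the Greenberg--Wiles formula their lengths differ by $j$: the prime $p$ contributes $2j$, the infinite place $-j$, and all other places $0$. Hence
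\begin{equation}\label{eq:structure}
H(n)\simeq R_k\oplus H^*(n).
\end{equation}

Twist $\mathbf c^{(i)}$ by $\psi$ and apply \cite[Thm.~3.2.4]{MR}. Its hypotheses hold, since $H^2(\Q_p,W)=0$ and, for $\ell\in\mathcal P$, the module $W/(\Fr_\ell-1)W$ is cyclic and every $\Fr_\ell^{p^j}-1$ is injective on $W$. We obtain classes $\kappa_n\in H(n)$ such that $\kappa_1$ is a unit multiple of the image of $z$, and such that an isomorphism $H^1_{\ur}\simeq H^1_{\rm tr}$ carries $\res_\ell\kappa_n$ to $\res_\ell\kappa_{n\ell}$ for $\ell\nmid n$. Thus
\begin{equation}\label{eq:KS}
\ind\kappa_1=m+\nu(1),\qquad\ind(\res_\ell\kappa_{n\ell})=\ind(\res_\ell\kappa_n).
\end{equation}

The $\kappa_n$ are combinations of Kolyvagin derivatives of the Euler system, with coefficients given by universal formulas in the Frobenius polynomials \cite[Rem.~3.2.3, App.~A]{MR}. By Proposition~\ref{prop:ES}, the classes $\kappa_n^{(1)}$ and $\kappa_n^{(2)}$ therefore have the same image in the cohomology of $W_e^{(1)}\simeq W_e^{(2)}$. Now $\ind\kappa_n\geq j$ exactly when $\kappa_n$ dies in $H^1(\Q,W_j)$, because multiplication by $\lambda^{k-j}$ embeds this group in $H^1(\Q,W_k)$. So for every $n$,
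\begin{equation}\label{eq:cong}
\min\{\ind\kappa_n^{(1)},e\}=\min\{\ind\kappa_n^{(2)},e\}.
\end{equation}

\smallskip
\emph{Step 3: killing the dual Selmer groups.} Call $n$ \emph{good} if, for both forms,
\[
\nu(n)\leq\nu(1)\quad\text{and}\quad\ind\kappa_n=m+\nu(n).
\]
The integer $1$ is good. Suppose that $n$ is good and that $\nu^{(1)}(n)+\nu^{(2)}(n)>0$. We construct a good $n\ell$ for which this sum is smaller.

For each form, choose an element of $H(n)$ of index $0$. Its reduction is a nonzero class in $H^1(\Q,\bar T)$. For one of the forms, choose also a nonzero class in $H^*(n)[\lambda]\subset H^1(\Q,\bar T)$. Lemma~\ref{lem:Cheb} provides $\ell\in\mathcal P$, $\ell\nmid n$, at which all three classes are locally nonzero.

For both forms, $\res_\ell H(n)=H^1_{\ur}$. If we relax the condition at $\ell$, the image at $\ell$ thus becomes $H^1_{\ur}\oplus\lambda^sH^1_{\rm tr}$ for some $0\leq s\leq k$. By global duality, the relaxed dual Selmer group has image $H^1_{\ur}(\Q_\ell,W_k^*)[\lambda^s]$. Consequently
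\[
\res_\ell H(n\ell)=\lambda^sH^1_{\rm tr},\qquad\nu(n\ell)=\nu(n)-s.
\]
The choice of the third class ensures that $s>0$ for at least one form.

Put $b=k-\nu(1)$, so that $\ind\kappa_n<b$. For both $n$ and $n\ell$, the second summand in \eqref{eq:structure} is killed by $\lambda^{\nu(1)}$. So if $\varphi$ is a linear map from $H(n)$ or $H(n\ell)$ onto $\lambda^aR_k$, then
\[
\min\{\ind\varphi(x),b\}=\min\{\ind x+a,b\}\quad\text{for all }x.
\]
Apply this to $\res_\ell$, with $a=0$ on $H(n)$ and $a=s$ on $H(n\ell)$. By \eqref{eq:KS} we get $\ind\kappa_{n\ell}=\ind\kappa_n-s$, so $n\ell$ is good.

After finitely many steps we reach a good $n$ with $\nu^{(1)}(n)=\nu^{(2)}(n)=0$, so that $\ind\kappa_n^{(i)}=m_i$. As $m_1<e$, equation \eqref{eq:cong} gives $m_2=m_1$. By \eqref{eq:m}, the element $\psi(U_{g_2})$ is a unit, and hence so is $U_{g_2}$.
\end{proof}

\section{Anticyclotomic Iwasawa theory}

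\subsection{Residual Selmer groups}

Let $h$ be a lift of level $N_0D$. For a prime $r\neq p$, let $\cL_r^\pm$ be the image of $H^1(\Q_r,T_h^\pm)$ in $H^1(\Q_r,\bar T^\pm)$. The local cohomology of $V_h^\pm$ vanishes. So $\cL_r^\pm$ is also the kernel of the map to $H^1(\Q_r,A_h^\pm)$, and it is its own annihilator under the local Tate pairing, which is symmetric.

If $r\nmid D$, then $(A_h^\pm)^{I_r}$ is divisible, and $\cL_r^\pm$ is the unramified subspace. If $r\mid D$, then $H^1(\Q_r,\bar T^\pm)$ is the sum of the unramified line $H^1(\Q_r,\F)$ and the line $H^1(\Q_r,\F(1))$, and
\begin{equation}\label{eq:local}
\cL_r^\pm=\begin{cases}H^1(\Q_r,\F(1))&\text{if }a_r(h)=\pm1,\\ H^1(\Q_r,\F)&\text{if }a_r(h)=\mp1.\end{cases}
\end{equation}
Indeed, $T_h^\pm$ has a saturated $G_{\Q_r}$-submodule $\cO(\mu)(1)$, where $\mu$ is unramified with $\mu(\Fr_r)=\pm a_r(h)$. Its $H^2$ is torsion-free, so its $H^1$ surjects onto the line $H^1(\Q_r,\F(\mu)(1))$. This line therefore lies in $\cL_r^\pm$, and so equals it.

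Let $S^\pm(h)\subset H^1(\Q,\bar T^\pm)$ be the Selmer group defined by the $\cL_r^\pm$, with no condition at $p$. As $p$ splits in $K$, both groups map to the quadratic plane $H^1(\Q_p,\bar T)$. By global duality, each image is an isotropic line.

\begin{prop}\label{prop:h}
There is a lift $h$ of level $N_0D$ such that
\begin{equation}\label{eq:iso}
\res_p:S^+(h)\oplus S^-(h)\longrightarrow H^1(\Q_p,\bar T)
\end{equation}
is an isomorphism. For such an $h$, the integer $qD$ has an even number of prime factors.
\end{prop}

\begin{proof}
Given $h$, a sign $\epsilon$, and a nonzero $x\in S^\epsilon(h)$, use Lemma~\ref{lem:Cheb} to choose a raising prime $\ell\nmid D$ with $\res_\ell x\neq0$. Let $h'$ be as in Lemma~\ref{lem:raise}. By \eqref{eq:local} we have $S^{-\epsilon}(h')=S^{-\epsilon}(h)$, while the conditions defining $S^\epsilon(h')$ and $S^\epsilon(h)$ differ only at $\ell$. For $x'\in S^\epsilon(h')$, reciprocity gives
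\[
\langle x,x'\rangle_p+\langle x,x'\rangle_\ell=0.
\]
The second term vanishes only if $\res_\ell x'=0$, in which case $x'\in\ker(\res_\ell|_{S^\epsilon(h)})$. We draw two conclusions.
\begin{itemize}
\item If $\res_px=0$, then $S^\epsilon(h')$ is a proper subspace of $S^\epsilon(h)$.
\item If $S^\epsilon(h)=\F x$, then $\langle x,x'\rangle_p\neq0$ for all $x'\neq0$. So $S^\epsilon(h')$ is a line, and its image at $p$ differs from that of $S^\epsilon(h)$.
\end{itemize}
Start at level $N_0$, and use the first move until both Selmer groups are lines. If their images at $p$ coincide, use the second move once. Then \eqref{eq:iso} is an isomorphism.

Let $S$ be the set of primes dividing $N_0Ddp$. The module $H^1(G_S,T_h^\pm)$ has positive rank by the Euler characteristic formula, and its reduction embeds in $S^\pm(h)$. So the two spaces $H^1(G_S,V_h^\pm)$ are lines, and they map to distinct lines of $H^1(\Q_p,V_h)$. These are isotropic by reciprocity. A nondegenerate quadratic plane has at most two isotropic lines, so exactly one of them is $H^1_f(\Q_p,V_h)$. Hence
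\[
\dim H^1_f(\Q,V_h^+)+\dim H^1_f(\Q,V_h^-)=1.
\]
For a newform of weight $2$ and trivial character, and odd $p$, the dimension of $H^1_f$ has the parity of the analytic rank \cite[Thm.~B]{Nek}. So $L(h/K,s)$ has root number $-1$. This root number is $-\chi(N_0D)=-\chi(qD)$, which proves the last claim.
\end{proof}

\subsection{Heegner points modulo $p$}

Fix $h$ as in Proposition~\ref{prop:h}. Let $X$ be the Shimura curve of discriminant $qD$ and level $N_0/q$, and let $J$ be its Jacobian. Let $\omega$ generate the $h$-eigenlattice of differentials on the smooth model of $X$ over $\cO$. Fix a prime $r_0\nmid N_0Ddp$ such that $a_{r_0}(h)-r_0-1$ is a unit. Let $x_K$ be the sum of the conjugates over $K$ of a point of $X$ with CM by $\cO_K$, and put
\[
y_K=(T_{r_0}-r_0-1)x_K\in J(K).
\]

Write $p\cO_K=\pp\bar\pp$. Let $\Gamma_K=\Gamma^+\times\Gamma^{\ac}$ be the Galois group of the $\Z_p^2$-extension of $K$, decomposed under complex conjugation, and let $\gamma_+$ generate $\Gamma^+$. Put $\bA=T_h\otimes_\cO\cO[[\Gamma_K]]^\vee$, and let $\mathfrak X$ be the Pontrjagin dual of
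\[
\Sel(K,\bA)=\ker\Bigl\{H^1(K,\bA)\longrightarrow\prod_{w\neq\pp}H^1(I_w,\bA)\Bigr\}.
\]

Let $\cO^{\ur}$ be the completed maximal unramified extension of $\cO$. Let $\sL$ be the two-variable Rankin--Selberg $p$-adic $L$-function of $h/K$ from \cite[\S1]{CLW}, twisted so that the trivial character is the central point. It has the form $P/E$, where $P\in\cO^{\ur}[[\Gamma_K]]$ and $E$ is a finite product of Euler factors away from $p$. In particular $E(\mathbf 1)\neq0$.

\begin{thm}[Castella--Liu--Wan]\label{thm:CLW}
There is a nonzero $a\in\cO^{\ur}[[\Gamma^+]]$ such that
\[
a\cdot\Char(\mathfrak X)\subset\sL\cdot\cO^{\ur}[[\Gamma_K]].
\]
\end{thm}

\begin{proof}
This is the divisibility of \cite[\S8.2]{CLW} over the fraction field of the cyclotomic Iwasawa algebra. It applies to a weight $2$ newform of square-free level prime to $p$, provided that $p$ splits in $K$, some prime dividing the level does not split, $2$ either splits or divides the level, and $\bar\rho|_{G_K}$ is irreducible. Our choice of $K$ ensures all of these. Unlike the version quoted in \cite[Thm.~5.1]{CCSS}, it does not require $\bar\rho$ to ramify at every non-split prime of the level.
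\end{proof}

\begin{thm}[Brooks, Burungale]\label{thm:BDP}
There is an element $\sL^{\ac}\in\cO^{\ur}[[\Gamma^{\ac}]]$ such that:
\begin{enumerate}
\item $\sL$ modulo $\gamma_+-1$ equals $\sL^{\ac}$, up to a unit of $\cO^{\ur}[[\Gamma^{\ac}]][1/p]$;
\item $\sL^{\ac}$ is not divisible by $\varpi$;
\item $\sL^{\ac}(\mathbf 1)=\bigl(\frac{1-a_p(h)+p}{p}\log_\omega y_K\bigr)^2$, up to a unit.
\end{enumerate}
\end{thm}

\begin{proof}
Take the Shimura curve analogue \cite{Bro} of the (squared) $p$-adic $L$-function of Bertolini--Darmon--Prasanna \cite{BDP}, as presented in \cite[\S5.1]{JSW}. Part (1) is the comparison of interpolation formulas in \cite[\S5.3]{JSW}. Part (2) is \cite[Thm.~B]{Bur}, and part (3) is \cite[Prop.~8.13]{Bro}.
\end{proof}

The maximal torsion-free $h$-isotypic quotient of $T_pJ\otimes\cO$ is isomorphic to $T_h$. Let $y\in H^1(K,T_h)$ be the resulting Kummer image of $y_K$.

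\begin{prop}\label{prop:Heeg}
The reduction $\bar y\in H^1(K,\bar T)$ of $y$ is nonzero.
\end{prop}

\begin{proof}
We first show that $\mathfrak X/(\gamma_+-1)\mathfrak X$ is killed by a power of $p$. Put $\bA^{\ac}=\bA[\gamma_+-1]$. Since $H^0(K,\bar T)=0$, the group $\Sel(K,\bA)[\gamma_+-1]$ lies in $H^1(K,\bA^{\ac})$. Its classes are trivial at $\bar\pp$, as $\bar T^{I_p}=0$. They are unramified at each $w\nmid p$, as $\bA^{\ac}$ is a direct summand of the $I_w$-module $\bA$.

A prime $w\mid D$ splits completely in the anticyclotomic tower. So $\bA^{\ac}$ is a direct sum of copies of $A_h$ as a $G_{K_w}$-module, and $H^1(K_w,\bA^{\ac})$ has finite exponent. It is thus enough to show that the subgroup of classes trivial at all $w\mid D$ is zero.

If it is not, it contains a nonzero class $x$ killed by the maximal ideal of $\cO[[\Gamma^{\ac}]]$. Then $x$ lies in
\[
H^1(K,\bar T)=H^1(\Q,\bar T^+)\oplus H^1(\Q,\bar T^-).
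\]
In this group, $x$ is unramified at $w\nmid pD$, because $A_h^{I_w}$ is divisible. It dies in $H^1(K_w,A_h)$ for $w\mid D$, and it is trivial at $\bar\pp$. So it lies in the kernel of \eqref{eq:iso}, a contradiction.

It follows that the Fitting ideal of $\mathfrak X$, and hence $\Char(\mathfrak X)$, contains an element $C$ congruent to a power $p^b$ modulo $\gamma_+-1$. By Theorem~\ref{thm:CLW}, we have $aCE=PG$ for some $G\in\cO^{\ur}[[\Gamma_K]]$. By Theorem~\ref{thm:BDP}(1) and (2), the element $\gamma_+-1$ does not divide $P$. After cancelling its powers from $a$ and $G$, we may assume that $a(\mathbf 1)\neq0$. Reducing modulo $\gamma_+-1$, we find that $\sL^{\ac}$ divides the nonzero constant $a(\mathbf 1)p^b$ in $\cO^{\ur}[[\Gamma^{\ac}]][1/p]$. By (2) it is a unit of $\cO^{\ur}[[\Gamma^{\ac}]]$, and by (3),
\begin{equation}\label{eq:log}
p^{-1}\log_\omega y_K\in\cO^\times.
\end{equation}

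The Hecke operator $T_p-p-1$ kills $J(\F_p)$ and acts on $\omega$ by a unit. Hence $\log_\omega J(\Q_p)\subset p\cO$. The map $\log_\omega$ factors through
\[
J(\Q_p)\widehat\otimes\cO=H^1_f(\Q_p,T_pJ\otimes\cO)\longrightarrow H^1_f(\Q_p,T_h).
\]
This map is onto: for $p>2$ and Hodge--Tate weights $0,1$, the group $H^1_f$ is the cokernel of $1-\varphi$ on ${\rm Fil}^0$ of the Fontaine--Laffaille module \cite[Lem.~4.5]{BK}, and so preserves surjections. By \eqref{eq:log}, the class $\res_\pp y$ is therefore not divisible by $\varpi$ in $H^1_f(\Q_p,T_h)$. This submodule is saturated in $H^1(\Q_p,T_h)$, so $\res_\pp\bar y\neq0$.
\end{proof}

\section{Main results}

\subsection{A lift satisfying the main conjecture}

\begin{proof}[Proof of Theorem~C]
Apply Lemma~\ref{lem:Cheb} to a nonzero component of $\bar y$. We obtain a raising prime $\ell\nmid Dr_0$ such that $\res_\ell\bar y\neq0$ in $H^1(K_\ell,\bar T)$. Put $M=N_0D\ell$ and $\Delta=qD\ell$.

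The supersingular points of $X$ modulo $\ell$ are rational over $\F_{\ell^2}$. They form the class set $\cS$ of discriminant $\Delta$ and level $M/\Delta$, compatibly with the Hecke operators prime to $M$. The divisor $x_K$ reduces to the sum $\tilde x_K\in\cO[\cS]$ over a ${\rm Pic}(\cO_K)$-orbit of Gross points \cite[\S9]{BD}. Consider the composite
\[
\cO[\cS]\xrightarrow{\ T_{r_0}-r_0-1\ }J(\F_{\ell^2})\otimes\cO\longrightarrow H^1_{\ur}(K_\ell,\bar T).
\]
It sends $\tilde x_K$ to $\res_\ell\bar y\neq0$. It kills $\mm_0\cO[\cS]$, where $\mm_0$ is generated by $\varpi$ and the $T_r-a_r(h)$ for $r\nmid M$. Hence $\tilde x_K\notin\mm_0\cO[\cS]$.

Every eigenform in $\cO[\cS]_{\mm_0}$ is new of level $M$. So the operators $U_r$, $r\mid M$, are commuting involutions of this module. In one of their joint eigenspaces $\cM$, the component of $\tilde x_K$ is nonzero modulo $\mm_0\cM$. Let $g$ be a newform occurring in $\cM$, and let $\phi$ generate $\cM[g]$. By Proposition~\ref{prop:chain}, the Hecke module $\cM$ is cyclic, so the component of $\tilde x_K$ generates it. By Lemma~\ref{lem:perfect}, the Hecke-equivariant map $\langle\phi,\cdot\rangle:\cM\to\cO$ is onto. Therefore $\langle\phi,\tilde x_K\rangle$ is a unit.

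Gross's formula, in the form of \cite[Thm.~1.2]{CST}, reads
\[
L(g,1)L(g_K,1)=\frac{8\pi^2(g,g)}{\sqrt d}\cdot\frac{\langle\phi,\tilde x_K\rangle^2}{\langle\phi,\phi\rangle}
\]
up to sign, where $g_K=g\otimes\chi$. In particular both $L$-values are nonzero.

We also have $v(\Omega^+_{g_K}/\Omega_g^-)\geq0$. Indeed, $T_{r_0}-r_0-1$ turns a path between cusps of $X_0(M)$ into a closed path, and acts on $g$ by a unit. So the minus parts of all modular symbols of $g$ lie in $\cO\Omega_g^-$. Now use the identity $g_K(z)=(\sqrt{-d})^{-1}\sum_{a\bmod d}\chi(a)g(z+a/d)$, and the fact that $\chi$ is odd.

Combining these facts with Proposition~\ref{prop:chain}, we get
\[
v\bigl(L(g,1)/\Omega_g^+\bigr)+v\bigl(L(g_K,1)/\Omega_{g_K}^+\bigr)\leq\sum_{r\mid\Delta}t_r(g).
\]
Each $r\mid\Delta$ is inert in $K$. So $t_r(g_K)=t_r(g)$, and exactly one of $a_r(g)$ and $a_r(g_K)$ equals $1$. By Lemma~\ref{lem:lower}, the left side is at least
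\[
v(U_g(\mathbf 1))+v(U_{g_K}(\mathbf 1))+\sum_{r\mid\Delta}t_r(g).
\]
Since $U_g$ and $U_{g_K}$ lie in $\Lambda$, this forces $v(U_g(\mathbf 1))=0$. Thus $U_g$ is a unit.
\end{proof}

\subsection{The signed main conjectures}

\begin{proof}[Proof of Theorem~A]
Since $N$ is square-free, $f$ is a lift. Theorems~B and~C show that $U_f$ is a unit, which is Conjecture~\ref{conj:Kato}.

The signed statement follows as in \cite[\S6]{LLZ1}. Suppose that $L_p^\bullet(f)\neq0$. Then $\Col^\bullet\circ\res_p$ is injective on $\bH^1(f)\simeq\Lambda$, and global duality gives an exact sequence
\[
0\longrightarrow\frac{\bH^1(f)}{\Lambda\bz_f}\longrightarrow\frac{{\rm Im}(\Col^\bullet)}{(L_p^\bullet(f))}\longrightarrow\Sel^\bullet(f)^\vee\longrightarrow\bH^2(f)\longrightarrow0.
\]
In weight $2$ and over $\Q_\infty$, the image of $\Col^\bullet$ has finite index in $\Lambda$ (see \cite[\S5]{LLZ2} and \cite[\S2]{BL}). So all four terms are torsion, and the second has characteristic ideal $(L_p^\bullet(f))$. The two outer terms have the same characteristic ideal, and hence so do the two middle terms.
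\end{proof}

\end{document}
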